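\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Lacunary M\"untz spaces]{Lacunary M\"untz spaces:\\
a telescoping proof of the almost isometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gaillard and Lef\`evre showed that the normalized monomials $t^{\lambda_n}$
span $\ell^p$ in $L^p$, with constants $1\pm\eps$, once the ratio of
lacunarity is large enough. We give a short proof, which yields both
inequalities together for every $p>1$ and uses neither interpolation nor
duality. The ratio that it requires never exceeds theirs and has the optimal
order $\eps^{-p}$.
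\end{abstract}

\subjclass[2020]{30B10, 46B15, 46E30}
\keywords{M\"untz spaces, lacunary sequences, almost isometries, Carleson
embeddings}

\maketitle

\section{Introduction}

For $p\in[1,+\infty)$, let $\|\cdot\|_p$ be the norm of the complex space
$L^p=L^p([0,1],dt)$. Given positive weights $w=(w_n)_{n\ge0}$, the space
$\ell^p(w)$ is normed by $\|b\|_{\ell^p(w)}=(\sum_n|b_n|^pw_n)^{1/p}$, and
$c_{00}$ is its dense subspace of finitely supported sequences. When $p>1$,
we set
$$p'=\frac{p}{p-1}\qquad\text{and}\qquad q=\max\{p,p'\}.$$

Throughout, $\Lambda=(\lambda_n)_{n\ge0}$ is a sequence of non-negative
numbers increasing to infinity. The M\"untz space $M_\Lambda^p$ is the closed
span in $L^p$ of the monomials $t^{\lambda_n}$, and its natural weights are
$$\omega_n=\|t^{\lambda_n}\|_p^p=\frac1{p\lambda_n+1}.$$

By a theorem of Gurariy and Macaev \cite{GM} (see also \cite{GL}), the map
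$J_\Lambda:b\mapsto\sum_nb_nt^{\lambda_n}$ is an isomorphism from
$\ell^p(\omega)$ onto $M_\Lambda^p$ when $\Lambda$ is lacunary. The main
theorem of Gaillard and Lef\`evre \cite[Th.~3.6 and Rem.~3.7]{GaL} says that,
for $p>1$ and $\eps\in(0,1)$, the isomorphism constants are $1-\eps$ and
$1+\eps$ as soon as $(p\lambda_n+1)_n$ is lacunary with ratio
\begin{equation}\label{eq old}
\Big(1+\frac{4q^{\frac1{q-1}}}{\eps}\Big)^{q(q-1)}.
\end{equation}
Their proof has three stages. For $p\ge2$, the upper bound comes from
domination by a diagonal operator and an estimate of the interactions between
pairs of monomials. For $p<2$, it comes from an adaptation of the proof of the
Riesz--Thorin theorem. The lower bound is then obtained by duality with a
second M\"untz system in $L^{p'}$. For $p=2$ one can simply expand the square,
as Fricain and Lef\`evre do at the end of \cite{FL}. Weighted and
quasi-lacunary versions of the Gurariy--Macaev theorem, with unspecified
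constants, are due to Latocca and Munnier \cite{LM1}.

Here we add the monomials one at a time, in increasing order, and follow the
$p$-th power of the norm. Adding $b_nt^{\lambda_n}$ changes it by
$|b_n|^p\omega_n$ plus an error. The point is that, in this error, the whole
preceding sum can be replaced by the \emph{constant} $\sum_{k<n}|b_k|$. What
remains to integrate is a single monomial, and these constants form a
sequence of small norm in $\ell^p(\omega)$.

Section 2 contains two elementary lemmas. In section 3 we deduce the theorem
from them and H\"older's inequality (Th.~\ref{thm main}), with a ratio of
order $\eps^{-p}$ in place of $\eps^{-q(q-1)}$, and we check that this order
is optimal. Section 4 is a supplement: the same constants give a short proof
of the Carleson embedding theorem of \cite{GaL}.

\section{Preliminary results}

\begin{defin}
Let $r>1$. A positive sequence $(u_n)_n$ is \emph{$r$-lacunary} if
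$u_{n+1}\ge ru_n$ for all $n$, and \emph{lacunary} if this holds for some
$r>1$. A sequence is \emph{super-lacunary} if $u_{n+1}/u_n\to+\infty$.
\end{defin}

Both lemmas below are classical. Inequalities like the first one underlie the
Brezis--Lieb lemma \cite{BL}, which is commonly iterated to treat a fixed
number of asymptotically disjoint functions (see \cite[App.~B]{CT}). The
second one is the discrete Hardy inequality for geometric weights. It will
make our error independent of the number of terms.

\begin{lem}\label{lem scalar}
Let $p\ge1$ and $x,y\in\mathbb C$. With $m=\min\{|x|,|y|\}$ and
$M=\max\{|x|,|y|\}$, we have
$$\big|\,|x+y|^p-|x|^p-|y|^p\big|\le2^p\,mM^{p-1}.$$
\end{lem}
\begin{proof}
By homogeneity we may assume that $M=1$. Convexity gives
$$1-pm\le(1-m)^p\le|x+y|^p\le(1+m)^p\le1+(2^p-1)m.$$
Subtract $1+m^p$, and use $0\le m^p\le m$ and $p+1\le2^p$.
\end{proof}

\begin{lem}\label{lem hardy}
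Let $p\ge1$, $r>1$, and let $w$ be positive weights with $w_{n+1}\le w_n/r$.
For $b\in c_{00}$, put $B_n=\sum_{k<n}|b_k|$. Then
$$\|B\|_{\ell^p(w)}\le\delta\,\|b\|_{\ell^p(w)},\qquad\text{where }\
\delta=\frac1{r^{1/p}-1}.$$
\end{lem}
\begin{proof}
The shift $\sigma(c_0,c_1,\dots)=(0,c_0,c_1,\dots)$ has norm at most
$r^{-1/p}$ on $\ell^p(w)$, and $B=\sum_{j\ge1}\sigma^j|b|$.
\end{proof}

\section{Revisiting the almost isometry}

\begin{thm}\label{thm main}
Let $p\in(1,+\infty)$ and $\eps\in(0,1)$. Put
$$K_p=q\max\{2^p,4^{p-1}\}\qquad\text{and}\qquad
r_\eps=\Big(1+\frac{K_p}{\eps}\Big)^p.$$
If $(p\lambda_n+1)_n$ is $r_\eps$-lacunary, then for every
$b\in\ell^p(\omega)$ the series $J_\Lambda(b)=\sum_nb_nt^{\lambda_n}$
converges in $L^p$, and
\begin{equation}\label{eq main}
(1-\eps)\|b\|_{\ell^p(\omega)}\le\|J_\Lambda(b)\|_p
\le(1+\eps)\|b\|_{\ell^p(\omega)}.
\end{equation}
\end{thm}

\begin{rem}
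This contains the result of \cite{GaL} with its explicit ratio
\eqref{eq old}. Indeed $q-1\ge1$, $q\ge p$ and $K_p\le4^{q-1}q$, so
$$\Big(1+\frac{4q^{\frac1{q-1}}}{\eps}\Big)^{q(q-1)}
\ge\Big(1+\frac{4^{q-1}q}{\eps^{q-1}}\Big)^{q}\ge r_\eps.$$
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm main}]
By density and homogeneity, it is enough to treat $b\in c_{00}$ with
$\|b\|_{\ell^p(\omega)}=1$. Let
$$S_n(t)=\sum_{k<n}b_kt^{\lambda_k},\qquad B_n=\sum_{k<n}|b_k|,\qquad
\Delta_n=|S_{n+1}|^p-|S_n|^p-|b_nt^{\lambda_n}|^p.$$
Since $S_0=0$, telescoping gives
\begin{equation}\label{eq tele}
\|J_\Lambda(b)\|_p^p-1=\sum_n\int_0^1\Delta_n(t)\,dt.
\end{equation}

Write $p=1+\alpha+\beta$, with $\alpha=\min\{1,p-1\}=p/q$ and
$\beta=\max\{0,p-2\}$. In the notation of Lemma~\ref{lem scalar}, we have
$mM^{p-1}=|x||y|M^{p-2}\le|x||y|^\alpha M^\beta$ whenever $M>0$. We apply that
lemma to $x=S_n(t)$ and $y=b_nt^{\lambda_n}$. As $|S_n|\le B_n$ on $[0,1]$, we
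get
$$|\Delta_n(t)|\le2^p\,B_n\,|b_n|^\alpha\,(B_n+|b_n|)^\beta\,
t^{\alpha\lambda_n}.$$
Now $\int_0^1t^{\alpha\lambda_n}dt=q/(p\lambda_n+q)\le q\,\omega_n$, and
Lemma~\ref{lem hardy} gives $\|B\|_{\ell^p(\omega)}\le\delta$ with
$\delta=\eps/K_p\le1$. By \eqref{eq tele} and H\"older's inequality (recall
that $1+\alpha+\beta=p$),
\begin{align*}
\big|\,\|J_\Lambda(b)\|_p^p-1\big|
&\le2^pq\sum_nB_n\,|b_n|^\alpha\,(B_n+|b_n|)^\beta\,\omega_n\\
&\le2^pq\,\delta\,(1+\delta)^\beta\le2^{p+\beta}q\,\delta=K_p\,\delta=\eps.
\end{align*}
Since $|u-1|\le|u^p-1|$ for $u\ge0$, both inequalities in \eqref{eq main}
follow.
\end{proof}

\begin{rem}
The argument also covers $p=1$. In that case Lemma~\ref{lem scalar} gives
$|\Delta_n(t)|\le2(B_n|b_n|)^{1/2}t^{\lambda_n/2}$, and
$\int_0^1t^{\lambda_n/2}dt\le2\omega_n$. By the Cauchy--Schwarz inequality,
the sum in \eqref{eq tele} has modulus at most $4\sqrt\delta$. So
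\eqref{eq main} holds for $p=1$ with the ratio $1+16/\eps^2$.
\end{rem}

For the converse we test two consecutive monomials, as in the proof of
\cite[Cor.~3.8]{GaL}. Let $f_n=\omega_n^{-1/p}t^{\lambda_n}$, so that
$\|f_n\|_p=1$.

\begin{prop}\label{prop sharp}
Let $p\in(1,+\infty)$ and $\eps\in(0,1)$. If the right-hand inequality of
\eqref{eq main} holds on $c_{00}$, then for every $n$,
$$\frac{p\lambda_{n+1}+1}{p\lambda_n+1}\ge
\Big(\frac{p-1}{2^{p+1}\eps}\Big)^p.$$
In particular, the order $\eps^{-p}$ of $r_\eps$ cannot be improved.
\end{prop}
\begin{proof}
Call $\rho$ the quotient on the left, and put $m=\min\{f_n,f_{n+1}\}$ and
$M=\max\{f_n,f_{n+1}\}$. On $[0,1]$ we have $m\ge\rho^{-1/p}f_{n+1}$ and
$M\ge f_{n+1}$. Hence, by convexity,
$$(M+m)^p-M^p-m^p\ge(p-1)\,mM^{p-1}\ge(p-1)\,\rho^{-1/p}f_{n+1}^p.$$
Integrating, we obtain
$$(p-1)\,\rho^{-1/p}\le\|f_n+f_{n+1}\|_p^p-2\le2(1+\eps)^p-2\le2^{p+1}\eps.$$
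For the last assertion, consider the sequences given by $p\lambda_n+1=r^n$.
\end{proof}

The sequence $(f_n)_n$ is called \emph{asymptotically isometric} to the
canonical basis of $\ell^p$ if, for each $\eps\in(0,1)$, some tail
$(\lambda_n)_{n\ge N}$ satisfies \eqref{eq main}. We recover
\cite[Cor.~3.8]{GaL}.

\begin{cor}
For $p\in(1,+\infty)$, the sequence $(f_n)_n$ is asymptotically isometric to
the canonical basis of $\ell^p$ if and only if $\Lambda$ is super-lacunary.
\end{cor}
\begin{proof}
Since $\lambda_n\to+\infty$, the sequence $\Lambda$ is super-lacunary exactly
when $(p\lambda_n+1)_n$ is. Apply Th.~\ref{thm main} and
Prop.~\ref{prop sharp} to the tails of $\Lambda$.
\end{proof}

\section{Carleson measures}

The next statement is \cite[Th.~4.5]{GaL}; see \cite{LM2} for extensions. It
concerns an arbitrary ratio of lacunarity. As in \cite{GaL}, and only in this
section, we therefore use the lower bound of the Gurariy--Macaev theorem
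\cite[Cor.~9.3.4]{GL}: if $\Lambda$ is lacunary and $1\le p<+\infty$, there is
$c=c(p,\Lambda)>0$ such that
\begin{equation}\label{eq GM}
\Big\|\sum_nb_nt^{\lambda_n}\Big\|_p\ge
c\,\Big(\sum_n\frac{|b_n|^p}{\lambda_n}\Big)^{1/p}
\qquad\text{for all }b\in c_{00}.
\end{equation}
The upper estimate in $L^p(\mu)$ is proved directly. It can be seen as an
instance of the $J$-method of real interpolation between $L^s(\mu)$ and
$L^\infty(\mu)$ (see \cite[Ch.~3 and 5]{BeL}).

\begin{thm}
Let $\Lambda$ be $r$-lacunary and $1\le s<p<+\infty$. Let $\mu$ be a positive
measure on $[0,1)$ such that $\int t^{s\lambda_n}d\mu\le A/\lambda_n$ for all
$n$. Then every finite sum $f=\sum_nb_nt^{\lambda_n}$ satisfies
$$\|f\|_{L^p(\mu)}\le CA^{1/p}\|f\|_p,$$
where $C$ depends only on $s$, $p$ and $\Lambda$.
\end{thm}
\begin{proof}
Take $w_n=1/\lambda_n$, assume that $\|b\|_{\ell^p(w)}=1$, and let $B_n$ and
$\delta$ be as in Lemma~\ref{lem hardy}. Put
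$R_n(t)=\sum_{k\ge n}|b_k|t^{\lambda_k}$. If $R_0(t)>0$, there is a last index
$n$ with $R_n(t)\ge R_0(t)/2$, and for this index
$B_{n+1}\ge R_0(t)-R_{n+1}(t)\ge R_0(t)/2$. Thus, on $[0,1)$,
$$|f|^p\le R_0^p\le2^p\sum_nB_{n+1}^{p-s}R_n^s.$$
The triangle inequality in $L^s(\mu)$ gives $\int R_n^s\,d\mu\le Aw_nE_n^s$,
where
$$E_n=\sum_{j\ge0}|b_{n+j}|\Big(\frac{w_{n+j}}{w_n}\Big)^{1/s}.$$
With $\theta=r^{\frac1p-\frac1s}<1$, we have
$w_n^{1/p}E_n\le\sum_{j\ge0}\theta^jw_{n+j}^{1/p}|b_{n+j}|$, so that
$\|E\|_{\ell^p(w)}\le(1-\theta)^{-1}$. Since $B_{n+1}=B_n+|b_n|$, H\"older's
inequality and Lemma~\ref{lem hardy} yield
$$\int|f|^pd\mu\le2^pA\sum_nB_{n+1}^{p-s}E_n^s\,w_n
\le\frac{2^p(1+\delta)^{p-s}}{(1-\theta)^s}\,A.$$
Finally $\|f\|_p\ge c$ by \eqref{eq GM}.
\end{proof}

\begin{thebibliography}{LM2}

\bibitem[BeL]{BeL} J. Bergh and J. L\"ofstr\"om,
{\sl Interpolation spaces. An introduction,} Springer, 1976.

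\bibitem[BL]{BL} H. Brezis and E. Lieb,
{\sl A relation between pointwise convergence of functions and convergence of
functionals,} Proc. Amer. Math. Soc. 88 (1983), 486--490.

\bibitem[CT]{CT} M. Cwikel and K. Tintarev,
{\sl On interpolation of cocompact imbeddings,} arXiv:1008.4371.

\bibitem[FL]{FL} E. Fricain and P. Lef\`evre,
{\sl $L^2$-M\"untz spaces as model spaces,} arXiv:1706.03347.

\bibitem[GaL]{GaL} L. Gaillard and P. Lef\`evre,
{\sl Lacunary M\"untz spaces: isomorphisms and Carleson embeddings,}
Ann. Inst. Fourier 68 (2018), no. 5, 2215--2251. Statements are numbered here
as in the preprint of January 2017, arXiv:1701.05807.

\bibitem[GL]{GL} V. I. Gurariy and W. Lusky,
{\sl Geometry of M\"untz spaces and related questions,}
Lecture Notes in Math. 1870, Springer, 2005.

\bibitem[GM]{GM} V. I. Gurariy and V. I. Macaev,
{\sl Lacunary power sequences in spaces $C$ and $L_p$,}
Izv. Akad. Nauk SSSR Ser. Mat. 30 (1966), no. 1, 3--14.

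\bibitem[LM1]{LM1} M. Latocca and V. Munnier,
{\sl Generalized Carleson embeddings of M\"untz spaces,} arXiv:2403.00395.

\bibitem[LM2]{LM2} M. Latocca and V. Munnier,
{\sl Marcinkiewicz type theorems for interpolation of operators acting on
M\"untz spaces,} arXiv:2412.20773.

\end{thebibliography}

\end{document}
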